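# Approximating Eccentricities Below Factor Two in Undirected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** All vertex eccentricities of an undirected graph with $m$ edges can be approximated within a factor of $2$ in $\tilde O(m)$ time, and within $5/3$ in $\tilde O(m^{3/2})$ time. No algorithm was known between these two points.

We give the first such algorithm. It computes a $1.99$-approximation in $O(m^{1.492})$ time, and a $(2-\epsilon)$-approximation, for a fixed $\epsilon>0$, in $O(m^{1.46})$ time. The same method approximates the diameter within $1.741$ in $O(m^{1.492})$ time. For sparse graphs this is the first ratio below $7/4$ obtained polynomially faster than $m^{3/2}$.

We also prove a barrier that does not weaken as the ratio approaches $2$. Under the Combinatorial $K$-Clique Hypothesis, every combinatorial $(2-\epsilon)$-approximation of all eccentricities needs $m^{6/5-o(1)}$ time, for every $\epsilon>0$. This holds in sparse unweighted graphs, even if a constant additive error is allowed. So the combinatorial scheme of Cairo, Grossi and Rizzi for diameter and radius has no counterpart below ratio $2$ for eccentricities.

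## 1 Introduction

The eccentricity of a vertex is its distance to a farthest vertex. The largest eccentricity is the diameter, and the smallest is the radius. The known exact algorithms take quadratic time on sparse graphs, so much work has gone into approximation.

Choudhary and Gold [9], improving on Backurs et al. [5], computed a $2$-approximation of all eccentricities in $\tilde O(m)$ time. In directed graphs, any smaller ratio is as hard as Orthogonal Vectors [5]. In undirected graphs, Chechik et al. [8] obtained ratio $5/3$ in $\tilde O(m^{3/2})$ time, and no faster algorithm is known for any constant ratio below $2$.

> **Question 1.** Can all eccentricities of an undirected graph be approximated within $2-\epsilon$ polynomially faster than $m^{3/2}$?

For diameter and radius much more is possible. Cairo, Grossi and Rizzi [6] approximate both within $2-2^{-k}$, up to a small additive error, in $\tilde O(mn^{1/(k+1)})$ time. The known hardness results allow a similar scheme for eccentricities. Backurs et al. [5] showed, by a reduction from $k$-Orthogonal Vectors, that ratios below $2-\frac1{2k-1}$ need $m^{1+1/(k-1)-o(1)}$ time. This exponent tends to $1$ as the ratio tends to $2$, and they left open whether matching algorithms exist.

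> **Question 2.** For every $\delta>0$, is there an $\epsilon>0$ such that all eccentricities can be approximated within $2-\epsilon$ in $O(m^{1+\delta})$ time?

### 1.1 Our Contributions

Let $\omega\in[2,3]$ be a constant such that two $N\times N$ matrices can be multiplied in $O(N^\omega)$ time. Numerical exponents below use $\omega=2.372$ [3]. For an integer $\kappa\ge2$, put
$$\delta_\kappa=\frac{\omega+1+1/\kappa}{\omega+5}.$$

#### 1.1.1 Eccentricities

We answer Question 1 positively, and give a conditional negative answer to Question 2. The *Combinatorial $K$-Clique Hypothesis* (see [15]) states that for no $K\ge3$ and $c>0$ does a combinatorial algorithm detect a $K$-clique in a $\nu$-vertex graph in $O(\nu^{K-c})$ time. Randomization is allowed. As usual, "combinatorial" informally excludes fast matrix multiplication.

**Theorem 1.**
*(a) For every fixed $\kappa\ge2$, a randomized algorithm computes, with high probability, a $(2-\frac1{24\kappa})$-approximation of all eccentricities of an undirected graph with nonnegative weights in $\tilde O(m^{1+\delta_\kappa})$ time.*

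*(b) Assume the Combinatorial $K$-Clique Hypothesis, and fix $\epsilon,c>0$ and $C\ge0$. No combinatorial algorithm computes a $(2-\epsilon)$-approximation of all eccentricities with additive error $C$ in $O(m^{6/5-c})$ time. This holds even for unweighted undirected graphs with $m\le2n$.*

In part (a), $\kappa=4$ gives a ratio below $1.99$ in $O(m^{1.492})$ time, and $\kappa=60$ gives time $O(m^{1.46})$. Part (b) is the case $h=2$ of the following reduction, which applies to all algorithms.

**Theorem 2.** *Suppose that, for some $\epsilon>0$, $C\ge0$ and $\gamma\ge1$, a $(2-\epsilon)$-approximation of all eccentricities with additive error $C$ can be computed in $O(m^\gamma)$ time on unweighted undirected graphs with $m\le2n$. Let $h\ge2$, and let $K$ be a multiple of $6h-6$. Then a $K$-clique in an $h$-uniform hypergraph on $\nu$ vertices can be detected in randomized time*
$$\tilde O\Big(\nu^{\gamma\left(\frac{6h-7}{6h-6}K+3h\right)}\Big).$$
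*The reduction is combinatorial.*

**Implication: eccentricities are harder than diameter and radius.** The algorithms of [6] are combinatorial, so Theorem 1(b) separates these problems. It also excludes combinatorial algorithms with ratio $2-\frac1{2k-1}$ and time $\tilde O(m^{1+1/k})$, which would match [5], for every $k\ge6$. For unrestricted algorithms, a positive answer to Question 2 would solve $3$-uniform $K$-clique in time $\nu^{(11/12+o(1))K}$ as $K\to\infty$.

We do not determine the optimal exponent. In particular, the algorithm of part (a) uses fast matrix multiplication, so it lies outside the class covered by part (b).

#### 1.1.2 Diameter

For sparse graphs, the best ratio known in $O(m^{3/2-c})$ time was $7/4$ [6]. Kirkpatrick, Roditty, Qi and Vassilevska Williams [13] recently noted that the scheme of [6] had not been improved. Their almost-$5/3$ approximation takes $\tilde O(nm^{3/5})$ time, which is $\tilde O(m^{8/5})$ on sparse graphs.

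**Theorem 3.** *For every fixed $\kappa\ge2$ and $\eta>0$, a randomized algorithm computes, with high probability, a $(2-\frac{2\kappa-1}{8\kappa-5}+\eta)$-approximation of the diameter of an undirected graph with nonnegative weights in $\tilde O(m^{1+\delta_\kappa})$ time. For $\kappa=4$ this gives ratio $1.741$ in $O(m^{1.492})$ time.*

### 1.2 More Related Work

Abboud, Dalirrooyfard, Li and Vassilevska Williams [2] introduced sparse matrix multiplication to diameter approximation, obtaining ratio $7/4+\eta$ in directed graphs. Their method needs two families of small balls whose radii add up to the distance being tested. Our radii fall short, and we cover the remainder with the oracle of Thorup and Zwick [17]. Other uses of that oracle for diameter appear in [13].

Our reduction also uses earlier ideas.

- Its *frame* adapts the $S$–$T$ diameter construction of [5]; see also [14].
- Its *verifier* is a sliding-window encoding of cliques, of the kind used in [10, 15].
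- Hyperclique problems were reduced to Orthogonal Vectors in [1].
- Recovering a witness from an oracle that only chooses between two instances goes back to work on P-selective sets [16, 18].

The new step is to combine the frame, whose short paths come from the *absence* of a solution, with the verifier, whose short paths come from the *presence* of one.

Several hardness hypotheses fell in 2026. SETH was refuted (see the account in [11]), so the bounds of [5] now rest on Orthogonal Vectors directly. The Hyperclique Hypothesis was refuted in [4, 7, 11]. We assume neither. For $h\ge3$, Theorem 2 is only a relation between running times. To our knowledge, the Combinatorial $K$-Clique Hypothesis is unaffected.

## 2 Preliminaries

Graphs are connected and undirected, with $n$ vertices, $m$ edges and nonnegative weights. We use the following notation.

- $d(u,v)$: the distance between $u$ and $v$.
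- $d(v,A)$: $\min_{a\in A}d(v,a)$.
- $\mathrm{ecc}(v)$: $\max_u d(v,u)$.
- $B(v,r)$: the ball $\{u:d(v,u)\le r\}$.
- $B^+(v,r)$: the set $B(v,r)$ together with its neighbours.
- $\tilde O(\cdot)$: a bound that omits polylogarithmic factors.

A *$\rho$-approximation with additive error $C$* of a value $x$ is a number in $[x,\rho x+C]$. Unless stated otherwise, $C=0$.

**Theorem 4 (Thorup and Zwick [17]).** *Fix an integer $\kappa\ge1$. With high probability, in $\tilde O(mn^{1/\kappa})$ time one can compute for every vertex $v$ a set $\mathrm{Piv}(v)$ of at most $\kappa$ vertices, a set $\mathrm{Bun}(v)$ of $\tilde O(n^{1/\kappa})$ vertices, and the distances from $v$ to their members, such that the following holds. For all $p,p'$, some $z$ in $\mathrm{Piv}(p)\cap\mathrm{Bun}(p')$ or in $\mathrm{Bun}(p)\cap\mathrm{Piv}(p')$ satisfies*
$$d(p,z)+d(z,p')\le(2\kappa-1)\,d(p,p').$$

The next lemma is a standard form of isolation [19]. A proof is in the Appendix.

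**Lemma 5.** *Let an $h$-uniform $K$-partite hypergraph have parts of size $\nu$, a power of two. In linear time one can delete a random set of hyperedges so that, if there was a $K$-clique, exactly one remains with probability at least $(8\log_2\nu+8)^{-K}$.*

## 3 Testing Distances Between Vertices with Small Balls

In Sections 3 and 4 we assume maximum degree $3$ and $n=O(m)$. This is achieved, without changing distances, by replacing each vertex with a path of zero-weight edges.

Write $\delta=\delta_\kappa$ and $N=n^{1-\delta}$. The definition of $\delta$, together with $\omega,\kappa\ge2$, gives
$$N^{(\omega+3)/2}\,n^{1/(2\kappa)}=n^{1+\delta},\qquad N^2n^{1/\kappa}\le n^{1+\delta},\qquad 1/\kappa\le\delta. \tag{1}$$

Sample a set $X$ of $\Theta(n^\delta\log n)$ random vertices, and run Dijkstra's algorithm from each. There are at most $n^2$ distinct balls, so with high probability $X$ meets every ball with more than $N$ vertices. We assume this from now on.

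**Definition 6.** A vertex $v$ is *$r$-light* if $d(v,X)>r$.

If $v$ is $r$-light, then $|B^+(v,r)|\le4N$. Running Dijkstra's algorithm from $v$ until $B(v,r)$ has been scanned takes $\tilde O(N)$ time. It gives labels $\hat d(v,p)\ge d(v,p)$ for all $p\in B^+(v,r)$.

On a shortest path from $v$ to $y$, call the first vertex outside $B(v,r)$ the *exit*. If there is none, the exit is $y$. Every vertex of the path up to and including the exit lies in $B^+(v,r)$ and has an exact label. In particular,
$$d(y,B^+(v,r))\le\max\{0,\ d(v,y)-r\}. \tag{2}$$

**Lemma 7.** *Let $S$ be a set of $r$-light vertices and $Y$ a set of $r'$-light vertices, both of size $\tilde O(N)$. Let $\Delta=r+r'+\mu>0$ with $\mu\ge0$, and fix $\eta>0$. In $\tilde O(n^{1+\delta})$ time we can accept or reject every pair in $S\times Y$ so that*

1. *every pair at distance at most $\Delta$ is accepted;*
2. *every accepted pair is at distance at most $(1+\eta)\Delta+(2\kappa-2)\mu$.*

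*Proof.* Apply Theorem 4. For $x\in S$, define
$$f^{P}(x,z)=\min\{\hat d(x,p)+d(p,z):p\in B^+(x,r),\ z\in\mathrm{Piv}(p)\}.$$
Define $f^B$ in the same way with $\mathrm{Bun}$, and define $g^P,g^B$ for $y\in Y$ with radius $r'$. All these values are upper bounds on true distances. The tables $f^P,g^P$ have $\tilde O(N^2)$ finite entries, and $f^B,g^B$ have $\tilde O(N^2n^{1/\kappa})$. By (1), they can be computed within the time bound.

Put $\Lambda=\Delta+(2\kappa-2)\mu$. Suppose $d(x,y)\le\Delta$. Fix a shortest path from $x$ to $y$, with exit $p$ from $B(x,r)$ and, in the reverse direction, exit $p'$ from $B(y,r')$. If $p$ strictly precedes $p'$, then $d(x,p)>r$ and $d(p',y)>r'$, so $d(p,p')\le\mu$. Otherwise $p$ also lies in $B^+(y,r')$ with an exact label, and we replace $p'$ by $p$. In both cases Theorem 4 gives a vertex $z$ with
$$f(x,z)+g(y,z)\le d(x,y)+(2\kappa-2)\,d(p,p')\le\Lambda, \tag{3}$$
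where $(f,g)$ is $(f^P,g^B)$ or $(f^B,g^P)$.

For each of these two choices and each integer $0\le i\le\lceil\Lambda/(\eta\Delta)\rceil$, form the sets
$$F_x=\{z:f(x,z)\le i\eta\Delta\},\qquad G_y=\{z:g(y,z)\le\Lambda-(i-1)\eta\Delta\}.$$
Accept $(x,y)$ if $F_x\cap G_y\ne\emptyset$ in one of these $O(1)$ instances. A pair satisfying (3) is accepted at $i=\lceil f(x,z)/(\eta\Delta)\rceil$. An accepted pair has distance at most $\Lambda+\eta\Delta$.

We find all intersecting pairs by the usual heavy–light method [12]. Let $z$ lie in $s_z$ of the sets $F_x$ and in $t_z$ of the sets $G_y$. If $s_zt_z\le N^{\omega-1}$, list the pairs that contain $z$. Process the other elements in batches of $N$, using one matrix product of cost $\tilde O(N^\omega)$ per batch. Up to logarithmic factors, the cost is
$$N^\omega+\sum_z\min\{s_zt_z,N^{\omega-1}\}\ \le\ N^\omega+N^{(\omega-1)/2}\sum_z\sqrt{s_zt_z}.$$
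By Cauchy–Schwarz, the last sum is $\tilde O(N^2n^{1/(2\kappa)})$. The bound follows from (1) and $\omega\le3$. ∎

## 4 Approximating Eccentricities and Diameter

### 4.1 Eccentricities

Put $\epsilon=1/(24\kappa-12)$. Given a threshold $R>0$, we label every vertex *high* or *low*. A high vertex will have eccentricity greater than $R$, and a low vertex eccentricity at most $(2-\epsilon)R$. Scale the weights so that $R=1$, and put
$$r=\frac{1-3\epsilon}2,\qquad r'=\frac{1-7\epsilon}2 .$$

**Step 1: restrict the targets.** Label $a$ high if it is at distance greater than $1$ from some vertex of $X$. Let $T$ be the set of $(1-\epsilon)$-light vertices. Every unlabelled vertex is within $2-\epsilon$ of every vertex outside $T$. If $T$ is empty, label all remaining vertices low and stop.

**Step 2: restrict the sources.** Choose $w\in T$, and label $a$ high if $d(a,w)>1$. Let $S=B^+(w,1-\epsilon)$, so $|S|\le4N$. By (2), every unlabelled vertex $a$ has a nearest vertex $x(a)\in S$ within distance $\epsilon$. It now suffices to certify, for each $x\in S$, one of the following:

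- (H) $\mathrm{ecc}(x)>1+\epsilon$;
- (L) $d(x,b)\le2-2\epsilon$ for all $b\in T$.

We then label $a$ high if $x(a)$ was certified (H), and low otherwise. Vertices are removed from $S$ once certified.

**Step 3: make the sources light.** Suppose $x\in S$ has a sample $s\in X$ within distance $r$. If $\mathrm{ecc}(s)>1+\epsilon+r$, then (H) holds. Otherwise $\mathrm{ecc}(x)\le1+\epsilon+2r=2-2\epsilon$, so (L) holds. Afterwards every vertex of $S$ is $r$-light.

**Step 4: find a few sources that dominate the graph.** We use the sampling and elimination method of [5, 9]. While $S\neq\emptyset$, draw a set $A$ of $\Theta(\log n)$ random vertices of $S$, and find a vertex $v$ farthest from $A$. If $d(v,A)\le1+\epsilon$, go to Step 5. Otherwise certify (H) for every $x\in S$ with $d(x,v)>1+\epsilon$, and repeat.

With high probability, $A$ meets every ball that contains at least half of $S$. Each repetition therefore halves $S$, and this step takes $\tilde O(n)$ time.

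**Step 5: test the remaining sources.** Let $Y$ be the set of $r'$-light vertices in $\bigcup_{a\in A}B^+(a,r)$. The vertices of $A$ are $r$-light, so $|Y|=\tilde O(N)$.

Let $b\in T$. By (2), some $y$ in the union satisfies $d(b,y)\le1+\epsilon-r=(1+5\epsilon)/2$. This vertex belongs to $Y$, because
$$d(y,X)>1-\epsilon-\frac{1+5\epsilon}2=r'.$$

Apply Lemma 7 to $S$ and $Y$ with $\Delta=1+\epsilon$, $\mu=6\epsilon$ and $\eta\Delta=\epsilon/2$. If a pair $(x,y)$ is rejected, then $x$ satisfies (H). If all pairs at $x$ are accepted, then every $b\in T$ satisfies
$$d(x,b)\le1+\frac{3\epsilon}2+12(\kappa-1)\epsilon+\frac{1+5\epsilon}2=\frac32+(12\kappa-8)\epsilon=2-2\epsilon,$$
which is (L). The five steps take $\tilde O(n^{1+\delta})$ time.

It remains to choose the thresholds. Let $E$ be the eccentricity of any one vertex; we may assume $E>0$. All eccentricities lie in $[E/2,2E]$. Choose a constant $\zeta>0$ with $(2-\epsilon)(1+\zeta)\le2-\frac1{24\kappa}$. Run the procedure for the $O(1)$ thresholds $R_i=(1+\zeta)^iE/2$, up to the first that is at least $2E$.

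For each vertex $a$, output the least value $(2-\epsilon)R_i$ for which $a$ is low. This is at least $\mathrm{ecc}(a)$. Also, $a$ must be low at the first threshold $R_i\ge\mathrm{ecc}(a)$, and that threshold is at most $(1+\zeta)\,\mathrm{ecc}(a)$. This proves Theorem 1(a).

### 4.2 Diameter

Now put $\epsilon=\frac{2\kappa-1}{8\kappa-5}$, and again scale the threshold to $1$. We certify that the diameter is greater than $1$, or that it is at most $2-\epsilon+\eta$.

If a vertex of $X$ has eccentricity greater than $1$, we are done. Otherwise, let $T$ be the set of $(1-\epsilon)$-light vertices. Every pair with an endpoint outside $T$ is within distance $2-\epsilon$, so assume $T\ne\emptyset$. Choose $w\in T$ and compute its eccentricity, which we may also assume is at most $1$.

Let $S$ be the set of $(1-2\epsilon)$-light vertices in $B^+(w,1-\epsilon)$. By (2) and the triangle inequality, every vertex of $T$ is within $\epsilon$ of $S$. Apply Lemma 7 with
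$$Y=S,\qquad r=r'=1-2\epsilon,\qquad \Delta=1,\qquad \mu=4\epsilon-1=\frac1{8\kappa-5}.$$
A rejected pair shows that the diameter exceeds $1$. If all pairs are accepted, any two vertices of $T$ are within distance
$$2\epsilon+1+\eta+\frac{2\kappa-2}{8\kappa-5}=2-\epsilon+\eta .$$
Trying thresholds as in Section 4.1 and rescaling $\eta$ proves Theorem 3.

## 5 Lower Bound for Eccentricities

Fix $h\ge2$, put $L=2h-2$, and write $K=3Lk$. Consider an $h$-uniform $K$-partite hypergraph whose parts have size $\nu\ge2$, a power of two. Group the parts into $3L$ *blocks* of $k$ parts.

A *choice* for a set of blocks picks one vertex from each of their parts. It is a *clique* if every $h$ of its vertices form a hyperedge. We write a choice for all blocks as $(u,o,\alpha,\beta)$, where the four components cover
$$L-1,\qquad 1,\qquad L,\qquad L$$
blocks respectively. A clique on all blocks is a *solution*. We identify choices with bit strings.

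A *defect* is a set of $h$ vertices from distinct parts that is not a hyperedge. There are $O(\nu^h)$ defects. A choice *fits* a defect if the two pick the same vertex in every part that both meet. A choice fits a defect exactly when each of its components does. A full choice is a solution exactly when it fits no defect.

**Theorem 8.** *Let $q$ be a fixed positive multiple of $2L$, and partition the choices for $\beta$ into nonempty sets $Z_0,Z_1$. In $\tilde O(\nu^{(3L-1)k+3h})$ time one can construct an unweighted graph with $m\le2n$ that has a vertex $a(u,o,\alpha)$ for each $u,o,\alpha$, and the following property.*

*Suppose $(u^*,o^*,\alpha^*,\beta^*)$ is the only solution, and let $a^*=a(u^*,o^*,\alpha^*)$. Then the graph is connected, and*

1. *if $\beta^*\in Z_1$, then $\mathrm{ecc}(a^*)\le4q+2L$;*
2. *if $\beta^*\in Z_0$, then $\mathrm{ecc}(a^*)\ge8q$.*

The frame of the graph supplies a far vertex when the solution lies in $Z_0$. When it does not, the frame alone still leaves some of its own vertices too far from $a^*$. The verifier reaches those vertices by using the solution in $Z_1$. Since the solution is unique, the two kinds of short path appear and disappear together.

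### 5.1 The Verifier

Let $D_0$ be the first block of $\alpha$, let $D_1,\dots,D_{L-1}$ be the blocks of $u$, and let $D_L$ be the block of $o$. The verifier has layers $0,\dots,L+1$.

- Layer $0$ has a vertex $P(u,o)$ for each $u,o$.
- For $1\le i\le L$, layer $i$ consists of the choices for all blocks other than $D_{i-1}$ and $D_i$.
- Layer $L+1$ has a vertex $Q(u)$ for each $u$.

For $0\le i\le L$, take each clique on all blocks other than $D_i$ whose $\beta$-component is in $Z_1$. It defines an edge of *type $i$*, which joins its restrictions in layers $i$ and $i+1$. The *inner verifier* is obtained by deleting layer $0$.

**Lemma 9.**
*(a) If $(u,o,\alpha,\beta)$ is a solution with $\beta\in Z_1$, then a path with one edge of each type joins $P(u,o)$ to $Q(u)$.*

*(b) If no solution has $\beta\in Z_1$, then every neighbour of $P(u,o)$ is at least $2L$ edges from $Q(u)$ in the inner verifier.*

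*Proof.* For (a), use the restrictions of the solution.

For (b), suppose there is a shorter walk. It uses each type $1,\dots,L$ an odd number of times. If at most $L/2=h-1$ types were used exactly once, its length would be at least $L/2+3L/2=2L$. So at least $h$ types are used exactly once. Prepend the type-$0$ edge from $P(u,o)$, and call an edge *single* if its type occurs once. There are at least $h+1$ single edges. Before a single edge of type $i$ the walk stays in layers at most $i$, and after it the walk stays in layers at least $i+1$.

We claim that single edges agree on their common blocks. Adjacent vertices agree on every block that both record. A block $D_s$ of $u$ is recorded in all layers except $s$ and $s+1$. So a single edge of type $i<s$ agrees with $P(u,o)$ on $D_s$, and a single edge of type $i>s$ agrees with $Q(u)$ on $D_s$.

For the other blocks, take single edges of types $i<i'$. Between them the walk stays in layers $i+1,\dots,i'$. These layers record every block of $o,\alpha,\beta$, except $D_0$ when $i=0$ and $D_L$ when $i'=L$. In those two cases the block is not common to the edges. The claim follows.

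The single edges therefore combine into one full choice, with $\beta\in Z_1$. Any $h$ of its vertices avoid the missing block of some single edge, so they form a hyperedge. The choice is thus a solution, a contradiction. ∎

### 5.2 The Construction

An edge of length $\ell$ below stands for a path of $\ell$ unit edges.

**The frame.** A *label* is an ordered pair $\xi=(i,j)$ of defects. In the frame, $\beta$ ranges over $Z_0$. The vertices are

- $a(u,o,\alpha)$, $y(u,\beta,\xi)$, $c(u,\beta,\alpha)$ and $b(u,\beta,\alpha)$, for all values of the arguments;
- $x(u',o';u,\xi)$, whenever $u'\ne u$ or $(u',o')$ fits both $i$ and $j$.

The frame has four kinds of edges, all of length $q$.

- (F1) $a(u',o',\alpha')$ to $x(u',o';u,\xi)$, if $u'\ne u$ or $\alpha'$ fits $i$.
- (F2) $x(u',o';u,\xi)$ to $y(u,\beta,\xi)$.
- (F3) $y(u,\beta,\xi)$ to $c(u,\beta,\alpha)$, if $\beta$ fits both $i$ and $j$, and $\alpha$ fits $j$.
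- (F4) $c(u,\beta,\alpha)$ to $b(u,\beta,\alpha)$.

We call $u$ the *destination* of each of these edges. Edges (F1) and (F2) are *ramps*, with *source* $(u',o')$ and label $\xi$. A vertex on a ramp has a *depth*, which runs from $0$ at $a$, through $q$ at $x$, to $2q$ at $y$.

A *marker* is a ramp vertex whose depth $t$ is a multiple of $2L$ with $0<t<2q$. For such $t$, write $g=\min\{t,2q-t\}$.

**Routes to the markers.** A *tag* $\theta$ is the set of all $u$ that have a given value in a given bit position. A triple $(t,\xi,\theta)$ *serves* a marker of depth $t$, label $\xi$, source $(u',o')$ and destination $u$ if
$$u\in\theta,\qquad\text{and either } u'=u \text{ or } u'\notin\theta .$$
Every marker is served by some triple.

For each triple with $t\le q$, create one copy of the verifier. For each triple with $t>q$, create one copy for each defect $f$, and also an *outlet* $w(u,\beta)$ for each $u\in\theta$ and $\beta\in Z_0$. Type-$0$ edges have length $q$, and all other verifier edges have length $g/L$. For each triple, add the following edges.

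- (R1) An edge of length $q$ from $a(u,o,\alpha)$ to $P(u,o)$. For $t>q$, it is present in copy $f$ exactly when $(u,o,\alpha)$ fits $f$.
- (R2) For $t\le q$: an edge of length $2q-t$ from $Q(u)$ to each served marker with destination $u$.
- (R3) For $t>q$: an edge of length $t-q$ from $Q(u)$ in copy $f$ to $w(u,\beta)$, if $\beta$ fits $f$.
- (R4) For $t>q$: an edge of length $q$ from $w(u,\beta)$ to each served marker on a ramp ending at $y(u,\beta,\xi)$.

Edges (R2)–(R4) also have destination $u$. Every outlet has an edge (R4), since some $u'$ lies outside $\theta$.

**The hub.** Call a vertex *safe* if it is an $a$-vertex, or lies in a verifier copy, or lies on an edge (R1), or lies on an edge (R2) at least $t$ steps along that edge from its marker. Add a hub, and join it to every safe vertex by an edge of length $2q$.

**Size.** Each frame, verifier or route edge is specified by a choice for at most $3L-1$ blocks, at most three defects, a tag and a depth. For example, (F1) uses $u',o',\alpha',u$, which make $3L-1$ blocks. Subdivision and the hub cost a constant factor. The size and the construction time are therefore $\tilde O(\nu^{(3L-1)k+3h})$. Every edge has length at least $2$, so $m\le2n$.

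**Connectivity.** Every $y$-vertex is joined to an $a$-vertex by ramps with $u'\ne u$, and every $x$-vertex is joined to a $y$-vertex. If the solution is unique, then for any $u,\alpha,\beta$ there is an $o$ such that $(u,o,\alpha,\beta)$ fits some defect $f$. So every $c$-vertex has an edge (F3), with label $(f,f)$. Outlets are joined to markers, and safe vertices to the hub. Hence the graph is connected.

### 5.3 The Case $\beta^*\in Z_1$

The hub is within $2q$ of $a^*$. So all safe vertices, and all vertices on hub edges, are within $4q$. We treat the remaining vertices according to their destination.

**Destination $u\ne u^*$.** Every $y(u,\beta,\xi)$ is within $2q$ of $a^*$, through $x(u^*,o^*;u,\xi)$. Consequently:

- Every vertex on (F3) or (F4) is within $4q$.
- Every ramp vertex of depth $t$ is within $4q-t$.
- Every non-safe vertex on (R2), (R3) or (R4) is within $t$ of a marker of depth $t$ with destination $u$. So it is within $4q$ of $a^*$.

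**Destination $u^*$.** By uniqueness, $(u^*,o^*,\alpha,\beta)$ fits a defect for every $\alpha$ and every $\beta\in Z_0$.

- Given $\beta\in Z_0$ and $\alpha$, choose $i$ fitted by $(u^*,o^*,\alpha^*,\beta)$ and $j$ fitted by $(u^*,o^*,\alpha,\beta)$. The label $(i,j)$ gives a path of length $3q$ from $a^*$ to $c(u^*,\beta,\alpha)$. So every vertex on (F3) or (F4) is within $4q$.
- Take a triple with $t\le q$. By Lemma 9(a), $Q(u^*)$ is within $2q+t$. So its edges (R2), including their markers, are within $4q$.
- Take a triple with $t>q$ and an outlet $w(u^*,\beta)$. Choose $f$ fitted by $(u^*,o^*,\alpha^*,\beta)$. Through copy $f$, the outlet is within $2q+g+(t-q)=3q$. So its edges (R3) and (R4), including their markers, are within $4q$.
- Every ramp vertex is within $2L$ of a marker with the same destination.

Thus $\mathrm{ecc}(a^*)\le4q+2L$.

### 5.4 The Case $\beta^*\in Z_0$

Put $b^*=b(u^*,\beta^*,\alpha^*)$. We define a potential $\psi$ with $\psi(a^*)=4q$ and $\psi(b^*)=-4q$. Call an edge *valid* if the potentials at its ends differ by at most its length. We extend $\psi$ linearly along each edge. If all edges are valid, then $d(a^*,b^*)\ge8q$.

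**The frame.** Suppose $\beta^*$ fits both defects of a label $\xi$. Call $\xi$ *neutral* if $(u^*,o^*)$ also fits both, and *low* otherwise. If $\xi$ is neutral, then $\alpha^*$ fits neither of its defects.

A pair $(u,\xi)$ is low, or neutral, if $u=u^*$ and $\xi$ is of that kind. All other pairs are *plain*. Set
$$\psi(a(u,o,\alpha))=\begin{cases}4q&\text{if }(u,o,\alpha)=(u^*,o^*,\alpha^*),\\2q&\text{if }(u,o)=(u^*,o^*),\ \alpha\ne\alpha^*,\\0&\text{otherwise,}\end{cases}$$
$$\psi(c(u,\beta,\alpha))=\begin{cases}-3q&\text{if }(u,\beta,\alpha)=(u^*,\beta^*,\alpha^*),\\-q&\text{if }(u,\beta)=(u^*,\beta^*),\ \alpha\ne\alpha^*,\\q&\text{otherwise,}\end{cases}$$
and $\psi(b(u,\beta,\alpha))=\psi(c(u,\beta,\alpha))-q$. The other values are as follows.

| $(u,\xi)$ | $\psi(x(u',o';u,\xi))$ | $\psi(y(u,\beta,\xi))$ |
|---|---|---|
| low | $-q$ | $-2q$ if $\beta=\beta^*$, else $0$ |
| neutral | $q$ | $0$ |
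| plain | $3q$ if $(u',o')=(u^*,o^*)$, else $q$ | $2q$ |

Edges (F2), edges (F4), and edges (F1) of plain pairs are valid by inspection. We check the rest.

- (F1), low pair. No $x$-vertex of this pair has source $(u^*,o^*)$. So the $a$-end has potential $0$.
- (F1), neutral pair. The $a$-end is not $a^*$, since $\alpha^*$ does not fit $i$. So it has potential $0$ or $2q$.
- (F3) with $(u,\beta)\ne(u^*,\beta^*)$. The $y$-end has potential $0$ or $2q$, and the $c$-end has potential $q$.
- (F3) with $(u,\beta)=(u^*,\beta^*)$. The label is low or neutral. If it is low, the $y$-end has potential $-2q$, and the $c$-end has $-3q$ or $-q$. If it is neutral, then $\alpha\neq\alpha^*$, and the potentials are $0$ and $-q$.

The same values give three facts about a marker of depth $t$.

- (M1) If its pair is not low, its potential lies in $[g,\,4q-t]$.
- (M2) If its pair is plain and its source has $u'\ne u^*$, its potential is $t$.
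- (M3) If its pair is low, its potential is $-t$, unless $t>q$ and its ramp has $\beta\neq\beta^*$. In that case it is $t-2q$.

Call a triple $(t,\xi,\theta)$ *active* if $\xi$ is low and $u^*\in\theta$.

**Inactive triples.** Give potential $3q$ to $P(u^*,o^*)$, potential $q$ to the other $P$-vertices, and potential $2q$ to the inner verifier. Give each outlet potential $3q-t$. The verifier edges and the edges (R1) and (R3) are then valid.

No served marker has a low pair, so (M1) applies. For $t\le q$, the interval $[t,4q-t]$ lies within $2q-t$ of $2q$, so (R2) is valid. For $t>q$, the interval $[2q-t,4q-t]$ lies within $q$ of $3q-t$, so (R4) is valid.

**Active triples.** For $v$ in the inner verifier, let $\lambda(v)$ be the minimum of $2g$ and its distance to $Q(u^*)$ within the inner verifier. This does not depend on $f$. In each copy, put $s=2(t-q)$ if $t>q$ and $\beta^*$ fits $f$, and put $s=0$ otherwise. Define
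$$\psi(v)=2q-s-2g+\lambda(v),\qquad \psi(P(u^*,o^*))=3q-s,$$
and give the other $P$-vertices potential $q$.

Since $s+2g\le2q$, the inner potentials lie in $[0,2q]$. Inner edges are valid because $\lambda$ is a truncated distance. By Lemma 9(b), every verifier neighbour of $P(u^*,o^*)$ has $\lambda=2g$, and hence potential $2q-s$. It follows that all type-$0$ edges are valid.

Edges (R1) are clearly valid unless they end at $P(u^*,o^*)$ in a copy with $s>0$. In such a copy $\beta^*$ fits $f$, so $(u^*,o^*,\alpha^*)$ does not. The $a$-end therefore has potential $2q$, which is within $q$ of $3q-s$.

A served marker with destination $u^*$ satisfies (M3). For a served marker with destination $u\ne u^*$, either $u'=u$ or $u'\notin\theta$. In both cases $u'\ne u^*$, so its potential is $t$ by (M2).

*Suppose $t\le q$.* Edges (R2) have length $2q-t$.

- For $u=u^*$, the potentials at the ends are $2q-2t$ and $-t$.
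- For $u\ne u^*$, one end has potential in $[2q-2t,\,2q]$ and the other has potential $t$.

In both cases the edge is valid.

*Suppose $t>q$.* Put $e=t-q$ and $\phi(u)=2e+\lambda(Q(u))\in[2e,2q]$. In each copy, $Q(u)$ has potential $\phi(u)-s$, where $s\in\{0,2e\}$. Set
$$\psi(w(u^*,\beta^*))=-e,\qquad \psi(w(u,\beta))=\phi(u)-e\quad\text{for all other outlets.}$$
Edges (R3) have length $e$, so they are valid at the other outlets. The outlet $w(u^*,\beta^*)$ is joined only to copies with $s=2e$. There $Q(u^*)$ has potential $0$, so these edges are valid too. Edges (R4) have length $q$, and the table shows that they are valid.

| Outlet | Its potential | Potential of the marker |
|---|---|---|
| $w(u^*,\beta^*)$ | $q-t$ | $-t$ |
| $w(u^*,\beta)$, $\beta\ne\beta^*$ | $t-q$ | $t-2q$ |
| $w(u,\beta)$, $u\ne u^*$ | in $[t-q,\,3q-t]$ | $t$ |

**The hub.** Every safe vertex has potential in $[0,4q]$. The only case to check is an edge (R2) whose marker has potential $-t$. Along that edge the potential rises by exactly $1$ per step, so it is nonnegative from step $t$ onwards. Giving the hub potential $2q$ makes all hub edges valid.

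Hence $\mathrm{ecc}(a^*)\ge8q$, which completes the proof of Theorem 8. ∎

### 5.5 The Reduction

*Proof of Theorem 2.* Pad the hypergraph with isolated vertices so that $\nu$ is a power of two, and make it $K$-partite by taking $K$ copies of its vertex set. Choose a multiple $q$ of $2L$ with
$$(2-\epsilon)(4q+2L)+C<8q .$$

In one trial, first apply Lemma 5. Then, for each of the $O(\log\nu)$ bit positions of $\beta$, let $Z_0$ and $Z_1$ be the choices with bit $0$ and bit $1$ in that position. Build the graph of Theorem 8 and approximate its eccentricities. If the graph is disconnected, abandon the trial. If the approximation algorithm is randomized, amplify it by taking medians.

For every vertex $a(u,o,\alpha)$, record bit $1$ if its estimate is below $8q$, and bit $0$ otherwise. Over all positions, these bits spell one candidate $\beta$ for each $(u,o,\alpha)$. Test each resulting full choice, in constant time, and accept if one is a solution.

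A trial never accepts wrongly. If exactly one solution remains after isolation, Theorem 8 shows that the candidate at $a^*$ is $\beta^*$, so the trial accepts. By Lemma 5, polylogarithmically many trials suffice. Each takes $\tilde O(\nu^{\gamma((3L-1)k+3h)})$ time, and $(3L-1)k=\frac{6h-7}{6h-6}K$. ∎

**Corollary 10 (Reminder of Theorem 1(b)).** *Under the Combinatorial $K$-Clique Hypothesis, no combinatorial algorithm as in Theorem 2 has $\gamma<6/5$.*

*Proof.* For $h=2$, the exponent in Theorem 2 is $\gamma(5K/6+6)$. If $\gamma<6/5$, this is less than $K-1$ for all large $K$. ∎

## Appendix A: Missing Proof

**Proof of Lemma 5.** Independently for each part, choose $r$ uniformly from $\{1,\dots,\log_2\nu+1\}$, and keep each vertex of the part with probability $p=2^{-r}$. Delete every hyperedge that contains a vertex that was not kept.

Reveal the parts in order. Suppose some clique has survived so far, and let $w\ge1$ be the number of vertices in the next part that lie in a surviving clique. With probability $1/(\log_2\nu+1)$ we have $\frac1{4w}<p\le\frac1{2w}$. In that case exactly one of these $w$ vertices is kept with probability $wp(1-p)^{w-1}\ge1/8$. If this happens in all $K$ parts, exactly one clique survives. ∎
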